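\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\wK}{\widetilde K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sect}{\refstepcounter{section}\par\bigskip\noindent\S\textbf{\thesection.} }
\title{Rationality of the Moduli Scheme of Curves of Genus 3 over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the moduli scheme of curves of genus 3 is rational over $\Z$. In particular, the moduli variety of curves of genus 3 is rational over every field.
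\end{abstract}
\maketitle

\sect
Let $M_g$ be the coarse moduli scheme of smooth curves of genus $g$ over $\Z$. Igusa's description of $M_2$ shows that it is rational over $\Z$ \cite{Ig}. Over $\mathbb C$, the variety $M_g$ is rational for $g=4,5,6$ \cite{SB4,K5,SB6} and stably rational for $g\le10$ \cite{RO}. Katsylo proved that $M_3$ is rational over $\mathbb C$ \cite{K1,K2}; see also \cite{Bo}.

Spreading out Katsylo's theorem gives rationality over algebraically closed fields of sufficiently large characteristic. It controls neither the ground field nor the exceptional primes; the constants in \cite{K2} already involve $2,3,5,7,11$. The specialization theorem of \cite{KT} requires residue characteristic zero. Invariants of plane quartics in characteristic 2 are studied in \cite{MR}. We remove all restrictions on the base.

\begin{theorem}\label{main}
There is an open subscheme of $M_3$ which meets every fibre of $M_3\to\operatorname{Spec}\Z$ and is isomorphic to an open subscheme of $\A^6_\Z$. The moduli variety of curves of genus $3$ is rational over every field.
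\end{theorem}

Thus the same six rational invariants of ternary quartics generate the function field of $M_3$ over $\Q$ and over every $\F_p$.

Let $K$ be the function field of $M_3$. The fibre over a prime $p$ defines a valuation $v_p$ of $K$. A \emph{coordinate system} of a field extension $E/F$ is a tuple of algebraically independent generators. Two systems are \emph{equivalent} if they are joined by a chain of coordinate systems in which each step changes one coordinate. A system is \emph{good} for a valuation of $E$ if its members are integral and their residues are algebraically independent over the residue field of $F$.

\begin{theorem}\label{local}
There is an equivalence class of coordinate systems of $K/\Q$ which contains, for each prime $p$, a system that is good for $v_p$.
\end{theorem}

The geometric plan is Katsylo's. The use of a cubic covariant and a quintic conic to reduce to five quadratic equations comes from \cite{K1}. The diagonalization of a second conic, the functions $r_i,\mu_i$ of \S3, and the projection from a line come from \cite{K2}. We replace his nondegeneracy computations and degree count by a matrix identity and a small linear system, both of which can be reduced modulo $p$. We then treat the primes 3 and 2, where the construction degenerates, and combine all primes by approximation.

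In \S1 we deduce Theorem \ref{main} from Theorem \ref{local}. In \S2 we prove the matrix identity. In \S3 we construct the equivalence class. We prove Theorem \ref{local} for odd $p$ in \S4 and for $p=2$ in \S\S5,6.

\sect
In this section we collect some facts about coordinate systems.

Let $M^\circ\subset M_3$ be the open subscheme of curves without nontrivial automorphisms. It is a fine moduli scheme, so its formation commutes with base change. It is smooth over $\Z$, and its fibres are nonempty \cite{Po} and geometrically irreducible, since they parametrize plane quartics. The valuation ring of $v_p$ is the local ring at the generic point $\zeta_p$ of the fibre over $p$.

Call a quartic form in characteristic $p$ \emph{generic} if it lies in no proper $GL_3$-stable closed subset defined over $\overline\F_p$.

\begin{lemma}\label{generic}
Let $\Omega$ be a valued field of characteristic $0$ and residue characteristic $p$. A ternary quartic form over $\Omega$ with integral coefficients and generic reduction defines an embedding $K\subset\Omega$ which induces $v_p$.
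\end{lemma}
\begin{proof}
The form gives a morphism from the spectrum of the valuation ring to $M^\circ$ which sends the closed point to $\zeta_p$. The corresponding local homomorphism is injective because $p\ne0$ in $\Omega$.
\end{proof}

A step in a chain of coordinate systems has the form
\[
x_i\longmapsto\frac{ax_i+b}{cx_i+d},\qquad a,b,c,d\in F[x_j:j\ne i],\quad ad-bc\ne0. \tag{1.1}
\]
Fix a valuation of $E$, the first system of a chain, and a bound on the degrees in (1.1). The last system depends continuously on the coefficients of the polynomials in (1.1). Goodness is an open condition. This proves the following lemma.

\begin{lemma}\label{dense}
Let $E'=E\otimes_FF'$ be a valued field, with $F$ dense in $F'$. If a coordinate system of $E/F$ is equivalent over $F'$ to a good system of $E'/F'$, then it is equivalent over $F$ to a good system of $E/F$. \qed
\end{lemma}

\begin{proof}[Theorem \ref{local} implies Theorem \ref{main}]
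Take a system $x$ in the given class. The birational map $x:M^\circ\dashrightarrow\A^6_\Z$ is an open immersion on a nonempty open set. Hence $x$ is good for all but finitely many $v_p$.

Let $p$ be a bad prime, and choose a chain from $x$ to a system good for $v_p$. In each step (1.1), approximate the coefficients $p$-adically by elements of $\Z[1/p]$. Then add $p^Nu$ to both $a$ and $d$, where $N$ is large and $u$ is a monomial in the other coordinates of degree greater than those of $a,b,c,d$. By continuity the last system is still good for $v_p$. The coefficient of $u^2$ in the new $ad-bc$ is $p^{2N}$. So each new step has invertible reduction modulo every prime $\ell\ne p$, and it preserves goodness for $v_\ell$.

We have removed one bad prime and created none. Repeating this, we obtain a system $x$ good for all $v_p$. The local ring at $\zeta_p$ is then $\Z[x]_{(p)}$. Hence the largest open subset of $M^\circ$ on which $x$ is an open immersion contains every $\zeta_p$. The assertion about fields follows by base change.
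\end{proof}

Let $Q\subset\PP^3_F$ be a geometrically integral quadric with a smooth $F$-point. Projection from any smooth $F$-point, followed by a choice of affine coordinates on $\PP^2$, gives a coordinate system of $F(Q)/F$. We call such systems \emph{stereographic}.

\begin{lemma}\label{quadric}
\textup{(1)} All stereographic systems are equivalent.

\textup{(2)} Let $v$ be a discrete valuation of $F(Q)$, nontrivial on $F$. Suppose that in coordinates $X_0,\dots,X_3$ the equation of $Q$ has integral coefficients and $(0:0:0:1)$ is a smooth point of its reduction. Suppose that the $X_i/X_0$ are integral, and that the residues of $X_1/X_0$, $X_2/X_0$ are algebraically independent over the residue field of $F$. Then some stereographic system is good for $v$.
\end{lemma}
\begin{proof}
(1) Projective linear changes are products of steps (1.1). For two distinct centres, take the first coordinate to be a parameter of the pencil of planes through both. The two systems then differ in one coordinate.

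(2) Lift $(0:0:0:1)$ to the completion of $F$ by Hensel's lemma. Since $Q$ is rational, the lift can be approximated by a smooth $F$-point $(c_0:c_1:c_2:1)$ with $v(c_i)>0$. The functions $(X_i-c_iX_3)/(X_0-c_0X_3)$, $i=1,2$, have the same residues as $X_i/X_0$.
\end{proof}

\sect
In this section we prove the matrix identity and use it to construct a model of $M_3$. We work in characteristic zero; all maps are defined over $\Q$.

We regard a tensor $S_{ijkl}$ $(1\le i,j,k,l\le3)$, symmetric in $ij$ and in $kl$, as an operator on the $6$-dimensional space of symmetric matrices: $(Sb)_{ij}=\sum S_{ijkl}b_{kl}$. Products, determinants and adjugates of tensors refer to these operators. Let $W$ be the space of totally symmetric tensors. For $f\in W$ put $f(x)=\sum f_{ijkl}x_ix_jx_kx_l$. We shall use the Fermat tensor $\varphi$, with $\varphi(x)=\sum x_i^4$, and the tensor
\[
e_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.
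\]
The operator $e$ acts by $5$ on the unit matrix $\one$ and by $2$ on traceless matrices.

For a symmetric matrix $q$ put $(L_qb)_{ij}=\sum\varepsilon_{ikm}\varepsilon_{jln}q_{kl}b_{mn}$, where $\varepsilon$ is the alternating symbol. Then $L:=L_{\one}$ sends $b$ to $(\tr b)\one-b$, and $L_q$ is invertible if $\det q\ne0$. The space of self-adjoint operators is $W\oplus\{L_q\}$, and the second summand is the kernel of total symmetrization $\Sym$. Set
\[
t(S)_{ik}=\sum_mS_{mmik},\qquad \ptr(S)_{ik}=\sum_mS_{imkm},\qquad \Ric=t-\ptr.
\]
We have $\Ric(W)=0$ and $\Ric(L_q)=\frac32Lq$. So a self-adjoint operator lies in $W$ if and only if $\Ric$ vanishes on it.

Define a bilinear product on $W$ by $a^4*b^4=(a\times b)^4$ for vectors $a,b$. Let $\langle\ ,\ \rangle$ be full contraction, and put
\[
\sigma=\tfrac12f*f,\qquad I=I(f)=\tfrac13\langle\sigma,f\rangle,\qquad g=g(f)=\sigma f-\tfrac12I.
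\]
These constructions are $SL_3$-equivariant if $f,q$ are regarded as covariant tensors and $\sigma,L_q$ as contravariant ones. The trilinear form $\langle f*f',f''\rangle$ is symmetric, so $\sigma$ is the gradient of $I$. Invariance of $I$ gives $\ptr(\sigma f)=I\one$. Since $\ptr$ of the identity operator is $2\cdot\one$, we get $\ptr(g)=0$.

\begin{lemma}\label{identity}
There is a covariant $q=q(f)$ of degree $5$, with coefficients in $\Z[1/6]$, such that
\[
L_q=\sigma f\sigma-I\sigma-\tfrac12\adj f,\qquad
g^2=L_qf+\tfrac14I^2+\tfrac12\det f. \tag{2.1}
\]
If $\det q\ne0$, then $L_q^{-1}g\in W$.
\end{lemma}
\begin{proof}
The space of invariants of degree $6$ of ternary quartics has dimension $2$ \cite{Di}. At $f=\varphi$ we have $\sigma=\varphi$, $I=1$, $\det f=0$. At $f=e$ we have $\sigma=4e$, $I=60$, $\det f=160$. Hence $I^2,\det f$ is a basis of that space, and
\[
I(\sigma)=I^2+\tfrac32\det f. \tag{2.2}
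\]
Expand the fourth power of $(a\times(u\times u'))\cdot x=(a\cdot u')(u\cdot x)-(a\cdot u)(u'\cdot x)$. Substitute $f$ for $a^4$, and $\sigma$ for $u^4$ and for $u'^4$. This gives
\[
f*(\sigma*\sigma)=6I\sigma-8I\sigma+6\Sym(\sigma f\sigma).
\]
The gradient of $I(\sigma)$ with respect to $f$ is $\frac12f*(\sigma*\sigma)$. So the gradient of (2.2) reads
\[
3\Sym(\sigma f\sigma)-I\sigma=2I\sigma+\tfrac32\Sym(\adj f).
\]
This proves the first formula in (2.1). Multiplying it by $f$ gives the second.

By the first formula $gL_q$ is self-adjoint, and hence so is $h=L_q^{-1}g$. By equivariance we may assume that $q$ is scalar. Then $\Ric(h)=\ptr(Lh)$ is proportional to $\ptr(g)=0$.
\end{proof}

Let $\mathcal X$ be the variety of pairs $(q,h)$, with $\det q\ne0$ and $h\in W$, such that
\[
\Phi(q,h):=hL_qh-\nu L_q^{-1}\in W
\]
for some scalar $\nu$. The group $G=SL_3\times\mathbb G_m^2$ acts on $\mathcal X$, the torus rescaling $q$ and $h$. Since $\Ric(L^{-1})=2\cdot\one$, the scalar $\nu$ is unique. For $q=\one$ the condition is $\delta(h)=2\nu\one$, where $\delta(h)=\Ric(hLh)$. With $t=t(h)$ we have
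\begin{gather*}
\delta(h)=\ptr(h^2)-h(t)-t^2+(\tr t)t, \tag{2.3}\\
\delta(h+\lambda e)=\delta(h)+4\lambda t+(4\lambda\tr t+40\lambda^2)\one. \tag{2.4}
\end{gather*}
By (2.4), the five equations ``$\delta(h)$ is scalar'' have independent differentials at $e$. So $\mathcal X$ is smooth of dimension $6+10=16$ at $(\one,e)$. Let $\mathcal X_0$ be the component through this point.

\begin{lemma}\label{model}
The map $\Phi$ induces a birational map from $\mathcal X_0/G$ to $\PP(W)/SL_3$, and hence to $M_3\otimes\Q$. For general $(q,h)\in\mathcal X_0$ and $f=\Phi(q,h)$ there is a scalar $\kappa$ such that
\[
g(f)=\kappa L_qh,\qquad q(f)=\kappa^2q. \tag{2.5}
\]
\end{lemma}
\begin{proof}
We have $g(e)=7Le$ and $q(e)=392\cdot\one$. By Lemma \ref{identity},
\[
(\kappa,f)\longmapsto\bigl(\kappa^{-2}q(f),\ \kappa L_{q(f)}^{-1}g(f)\bigr)
\]
maps a dense open subset of $\mathbb G_m\times W$ to $\mathcal X$, and $\Phi$ recovers $f$ from the image. So this map is injective. It sends $(2^9\cdot7,\,8e)$ to $(\one,e)$, and therefore is birational onto $\mathcal X_0$. It commutes with $SL_3$, and it transforms the rescalings of $(\kappa,f)$ into all the rescalings of $(q,h)$.
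\end{proof}

\sect
In this section we construct the equivalence class of Theorem \ref{local}.

Let $q=\one$ and $t(h)=\operatorname{diag}(t_1,t_2,t_3)$. Below, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Put
\[
B_i=h_{jjkk},\qquad y_i=h_{jjjk},\qquad z_i=h_{jkkk},\qquad w_i=h_{iijk}.
\]
Then $h_{iiii}=t_i-B_j-B_k$ and $y_i+z_i+w_i=0$. Formula (2.3) gives
\begin{align*}
\delta(h)_{jk}={}&y_i(B_j-B_k)-w_i(t_i+2B_i-4B_j-3B_k)+3y_jy_k+7z_jy_k+3z_jz_k,\\
\delta(h)_{ii}={}&t_i(t_j+t_k-B_j-B_k)-t_jB_k-t_kB_j+4B_j^2+2B_jB_k+4B_k^2\\
&+y_j^2+3z_j^2+3y_k^2+z_k^2+6w_i^2+3w_j^2+3w_k^2.
\end{align*}
Assume $y_1y_2y_3\ne0$, and put $r_i=w_i/y_i$ and $\mu_i=y_jy_k/y_i$. Then $y_i^2=\mu_j\mu_k$, and $(r,t,B,\mu)$ determines $h$ up to sign changes of the basis vectors. The equations $\delta(h)_{jk}=0$ become
\[
(1+4r_j-3r_k-3r_jr_k)\mu_i=B_j-B_k-r_i(t_i+2B_i-4B_j-3B_k). \tag{3.1}
\]

Let $\Lambda$ be the localization of $\Z[1/2][r_1,r_2,r_3]$ at the polynomials with constant term $1$. Let $V=\Lambda^6$ have coordinates $(t,B)$. By (3.1), the $\mu_i$ are linear forms on $V$. Let $\Pi$ be the plane of triples modulo $(1,1,1)$, over whichever ring is in use. The triples $(t_i)$ and $(\delta(h)_{ii})$ define a linear map $\tau:V\to\Pi$ and a quadratic map $\Delta:V\to\Pi$. The remaining equations of $\mathcal X$ are $\Delta=0$. We also write $e$ for the vector $t_i=5$, $B_i=1$ of $V$; all $\mu_i$ vanish on it.

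\begin{lemma}\label{section}
There is $u\in V$ with $t_i(u)=1$ and $\Delta(u)=0$, such that $B(u)=0$ at $r=0$. For general $r$, it is the unique vector represented by a rotation of $\varphi$ with the given $r$.
\end{lemma}
\begin{proof}
A rotation $h=\sum l_a^4$ of $\varphi$ satisfies $t(h)=\one$, $\delta(h)=2\cdot\one$ and $h^2=h$. The $(jj,jk)$ entry of the last equation is $B_k(w_i-y_i)-B_iw_i-2y_kw_j=0$, that is,
\[
(r_i-1)B_k-r_iB_i-2r_j\mu_i=0.
\]
With $t_i=1$ these are three linear equations for $B$, which reduce to $B=0$ at $r=0$. They have a unique solution over $\Lambda$; call it $u$.

It remains to see that the values of $r$ on rotations of $\varphi$ are dense. Let the $l_a$ be the rows of $\exp\theta$, with $\theta$ skew-symmetric. The lowest terms of $y_i$ and $w_i$ are $\theta_{jk}$ and $\theta_{ij}\theta_{ik}$. The three ratios $\theta_{ij}\theta_{ik}/\theta_{jk}$ are algebraically independent, and hence so are the $r_i$.
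\end{proof}

Let $\pi(\xi)=\Delta(\xi+u)-\Delta(\xi)$; this is a linear map $V\to\Pi$. By (2.4),
\[
\Delta(\xi+\lambda_1e+\lambda_2u)=\Delta(\xi)+4\lambda_1\tau(\xi)+\lambda_2\pi(\xi). \tag{3.2}
\]
At $r=0$ we have $\mu_i=B_j-B_k$, and the formula for $\delta(h)_{ii}$ gives, in $\Pi$,
\[
\pi=\tau+2B,\qquad \Delta|_{B=0}=(-t_jt_k)_i,\qquad \Delta|_{t=0}=(10B_jB_k)_i. \tag{3.3}
\]
Hence $(\tau,\pi):V/\langle e,u\rangle\to\Pi\oplus\Pi$ is an isomorphism over $\Lambda$. Choose a linear lift $\xi=\xi(\tau,\pi)\in V$ of its inverse. If $\tau\wedge\pi\ne0$, the unique zero of $\Delta$ with given $(\tau,\pi)$ is
\[
\xi+\lambda_1e+\lambda_2u,\qquad
\lambda_1=-\frac{\Delta(\xi)\wedge\pi}{4\,\tau\wedge\pi},\qquad
\lambda_2=\frac{\Delta(\xi)\wedge\tau}{\tau\wedge\pi}. \tag{3.4}
\]
Denote the corresponding tensor by $h(r,\tau,\pi)$. These formulas make sense over any algebraically closed field of characteristic $\ne2$. Let $\Sigma\subset W$ be the closure of the set of these tensors. It is a cone of dimension $7$, and sign changes permute its components transitively.

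\begin{lemma}\label{plane}
In any characteristic $\ne2$, each component of $\Sigma$ contains the plane $\langle e,\varphi\rangle$.
\end{lemma}
\begin{proof}
Put $r=0$. By (3.2), the function $\Delta(\xi(\tau,c\tau))\wedge\tau$ does not depend on the lift $\xi$. By (3.3) it is nonzero for $c=1$ and general $\tau$, and hence for general $(c,\tau)$. Let $\pi$ tend to $c\tau$. Then $\lambda_2\to\infty$ and $\lambda_1/\lambda_2\to-c/4$, while $\xi$ and the $y_i$ stay finite. So $h/\lambda_2\to\varphi-ce/4$. Sign changes fix this tensor.
\end{proof}

Let $\wK$ be the function field of $\A^3\times\PP(\Pi\oplus\Pi)$ over $\Q$, with coordinates $r$ and $(\tau:\pi)$. Permutations of the basis vectors preserve $u$, by Lemma \ref{section}. So $S_3$ acts on $\wK$ by permuting the entries of $\tau$ and $\pi$. On the functions $\eta_i=1/r_i$, an even permutation $\gamma$ acts by $\eta_i\mapsto\eta_{\gamma(i)}$, and an odd one by $\eta_i\mapsto-1-\eta_{\gamma(i)}$.

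\begin{proposition}\label{field}
The moduli point of $\Phi(\one,h(r,\tau,\pi))$ identifies $K$ with $\wK^{S_3}$.
\end{proposition}
\begin{proof}
By Lemma \ref{plane}, $\{\one\}\times\Sigma\subset\mathcal X_0$. For general $h\in\Sigma$ the $t_i$ are distinct. So an element of $G$ which carries $(\one,h)$ into $\{\one\}\times\Sigma$ acts on $h$ by a scalar and a signed permutation. It follows that $G\cdot(\{\one\}\times\Sigma)$ has dimension $7+9=16$ and is dense in $\mathcal X_0$. Now apply Lemma \ref{model}.
\end{proof}

Let $\wK_1\subset\wK$ be the function field of the line $\PP(\Pi)$ with coordinate $[\tau]$, and put $\wK_4=\wK_1(\eta_1,\eta_2,\eta_3)$. Let $K_1\subset K_4$ be their fields of $S_3$-invariants. The group $S_3$ acts faithfully on $\wK_1$, and
\[
K_1=\Q(J),\qquad J=\prod_{a<b}(t_a-t_b)^2\Big/\Bigl(\sum_at_a^2-\sum_{a<b}t_at_b\Bigr)^3.
\]
By Hilbert's Theorem 90, the $\wK_1$-space $\langle1,\eta_1,\eta_2,\eta_3\rangle$ has an invariant basis $1,J_2,J_3,J_4$. Then $K_4=K_1(J_2,J_3,J_4)$.

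Over $\wK_4$, let $\tau^0$ span the line $[\tau]$. The vectors $\xi\in V/\langle e\rangle$ with $\tau(\xi)\wedge\tau^0=0$ form a $4$-dimensional space. The equation $\Delta(\xi)\wedge\tau^0=0$ defines a quadric in its projectivization. By (3.2) and the nonvanishing in the proof of Lemma \ref{plane}, this quadric is geometrically integral and $u$ is a smooth point of it. The projection from $u$ is $(\tau:\pi)$, so its function field is $\wK$. The whole construction is $S_3$-equivariant. It descends to a quadric $Q\subset\PP^3_{K_4}$ with a smooth $K_4$-point, and $K=K_4(Q)$.

We call $(J,J_2,\dots,J_6)$ a \emph{standard system} if $J_2,J_3,J_4$ are as above and $J_5,J_6$ are stereographic on $Q$. By Lemma \ref{quadric}(1), all standard systems are equivalent. Their class is the class of Theorem \ref{local}.

\sect
In this section we prove Theorem \ref{local} for odd $p$.

Consider the $p$-adic Gauss valuation in the seven variables $r$, $\tau/3$, $\pi$, using a $\Z$-basis of $\Pi$. Its restriction $v$ to $\wK$ is $S_3$-invariant, and $S_3$ acts faithfully on the residue field of $\wK_1$. Hence the valuation rings of $\wK_1,\wK_4$ are Galois \'etale over those of $K_1,K_4$, and every $S_3$-stable lattice over them has an invariant basis. Apply this to the lattice spanned by $1,\eta_1,\eta_2,\eta_3$, and to the lattice of linear forms in $(\tau/3,\pi)$ restricted to $\tau\wedge\tau^0=0$. The residue of $J$ is nonconstant, so we obtain a standard system good for $v$.

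It remains to prove that $v|_K=v_p$. Adjoin the $y_i$, extend the valuation, and put $h=h(r,\tau,\pi)$. By Lemma \ref{generic}, it suffices to show that a multiple of the form $\Phi(\one,h)(x)$ has generic reduction. We denote reduction by a bar.

\smallskip
\emph{The case $p\ge5$.} The tensors $h$ and $f=\Phi(\one,h)$ are integral, and $\bar h$ is a generic point of $\Sigma$ in characteristic $p$. Since $L\bar h\ne0$, the scalar $\kappa$ in (2.5) is integral. On the plane $\langle e,\varphi\rangle$, in the coordinates $A=h_{1111}$, $B=h_{1122}$, we have
\[
\Phi(\one,(A,B))=\tfrac12(A+B)\,(A+9B,\ A+B).
\]
This map of the plane is dominant, and $g(\varphi)\ne0$. By Lemma \ref{plane} we get $g(\bar f)\ne0$, so $\kappa$ is a unit.

Thus (2.5) holds in characteristic $p$, with $\kappa\ne0$, on a dense open cone $\Sigma^\circ\subset\Sigma$ on which the $t_i$ are distinct. There $[\Phi(\one,h)]$ determines $[\one]$ and $[h]$ equivariantly. So the image of $\Sigma^\circ$ in $\PP(W)$ has dimension $6$, and only signed permutations can carry one of its points to another. Its $PGL_3$-saturation therefore has dimension $14$. Hence $\bar f(x)$ is generic.

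\smallskip
\emph{The case $p=3$.} In (3.4), $\xi$, $\lambda_2$ and $3\lambda_1$ are integral. By (3.3), $3\lambda_1$ and the $\mu_i$ are units. So $h/\lambda_1=e+3h'$, where $h'$ is integral and $t(h')$ is scalar modulo $3$. Absorbing a multiple of $e$ from $h'$ into the first term and rescaling, we may assume that
\[
h=e+3h',\qquad t(h')\equiv0\pmod3.
\]
By (2.4), $4t(h')+3\delta(h')$ is scalar. So $\delta(\bar h')$ is diagonal, and its class in $\Pi$ is a nonzero multiple of the reduction of $\tau/3$. In particular its entries are distinct. The tensor $\bar h'$ determines the reductions of $r$, $\pi(h')$ and $\tau(h')/3$, so its closure over $\overline\F_3$ has dimension at least $6$. Only finitely many rotations keep $\delta(\bar h')$ diagonal. Hence the $SO_3$-saturation of this closure is dense in the $9$-dimensional space $\ker t\subset W$.

Modulo $3$ we have $eLh'\equiv h'Le\equiv-2h'$, and (2.4) gives $\nu\equiv20\pmod9$. Therefore $\Phi(\one,h)\equiv8e-12h'\pmod9$. With $c=x_1^2+x_2^2+x_3^2$ we have $e(x)=3c^2$, and so
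\[
\tfrac1{12}\Phi(\one,h)(x)\equiv2c^2-h'(x)\pmod3.
\]
In characteristic $3$, the map $h'\mapsto h'(x)$ is a bijection from $\ker t$ onto the space $N$ spanned by the nine monomials $x_a^3x_b$. The space $N$ and the products $c\,x_ax_b$ together span all quartic forms. So the action map on $GL_3\times(2c^2+N)$ has surjective differential at $(1,2c^2)$, and the reduction is generic. \qed

\sect
In this section we prove Theorem \ref{local} for $p=2$.

Let $q$ be the matrix of the form $x_1x_3-x_2^2$, which is smooth modulo $2$. Write $h$ as the following array, with rows and columns indexed by $11,12,13,22,23,33$:
\[
\begin{pmatrix}
a_0&b_0&a_1&c_0&b_1&a_2\\
b_0&c_0&b_1&d_0&c_1&b_2\\
a_1&b_1&a_2&c_1&b_2&a_3\\
c_0&d_0&c_1&e_0&d_1&c_2\\
b_1&c_1&b_2&d_1&c_2&b_3\\
a_2&b_2&a_3&c_2&b_3&a_4
\end{pmatrix}.
\]
The entry $(ij,kl)$ of $hL_qh$ is the value, on rows $ij$ and $kl$, of the symmetric bilinear form with
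\[
\langle L_qb,b\rangle=2(b_{12}b_{23}-b_{11}b_{33}+b_{13}^2-b_{13}b_{22}). \tag{5.1}
\]
Up to symmetry, the nonzero entries of $L_q^{-1}$ are $1$ at $(12,23)$, $-1$ at $(11,33)$ and $(13,22)$, and $-2$ at $(22,22)$.

Total symmetry of $f=hL_qh-\nu L_q^{-1}$ consists of six conditions. The condition $f_{11,33}=f_{13,13}$ is
\[
\nu=a_0a_4-4a_1a_3+3a_2^2-b_0b_3+b_1b_2+a_1c_2+a_3c_0-2a_2c_1. \tag{5.2}
\]
Introduce parameters $s,k$ and impose
\begin{gather*}
d_0=4b_1,\quad d_1=4b_2,\quad c_0=4a_1+1,\quad c_2=4a_3+s,\\
c_1=k-a_2,\quad e_0=6a_2+2k+1.
\end{gather*}
The contraction $t_{ab}=4h_{13ab}-h_{22ab}$ of $h$ with $q^{-1}$ then satisfies
\[
t_{12}=t_{23}=0,\qquad t_{11}=-1,\qquad t_{33}=-s,\qquad 2t_{13}+t_{22}=-1. \tag{5.3}
\]
The conditions $f_{11,23}=f_{12,13}$, $f_{11,22}=f_{12,12}$, $f_{13,22}=f_{12,23}$ become
\[
\begin{aligned}
&b_0(5a_3+s)+b_1k-b_2(9a_1+2)-a_0b_3=0,\\
&6b_0b_2+10b_1^2-4a_0a_3-12a_1k-sa_0-a_1-3k+2a_2=0,\\
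&17b_1b_2-b_0b_3+2a_0a_4-16a_1a_3-2k^2-3sa_1-3a_3-s-a_2=0.
\end{aligned} \tag{5.4}
\]
Let $\omega=\sqrt s$, and let $E_1,E_2,E_3$ be the standard basis. The last two conditions are the images of the first two equations (5.4) under the isometry $\iota:E_1\mapsto E_3/\omega$, $E_2\mapsto E_2$, $E_3\mapsto\omega E_1$.

Now substitute
\begin{gather*}
b_2^2=MP,\qquad b_1^2=MR,\qquad b_1b_2=MY,\qquad X=P+sR,\\
b_0=mb_1+nb_2,\qquad b_3=s(mb_2+nsb_1),\qquad k=s\beta,\\
a_0=\gamma+\rho R,\quad a_4=s(\rho P+s\gamma),\quad a_1=s(R+\alpha),\quad a_3=s(P+s\alpha).
\end{gather*}
We have $PR=Y^2$ and
\[
Pb_1=Yb_2,\quad Rb_2=Yb_1,\quad Pb_2=Xb_2-sYb_1,\quad sRb_1=Xb_1-Yb_2.
\]
With these relations, (5.4) follows from the equations
\begin{align*}
(9-5ns)\alpha&=5nX+(5m+\rho n)Y-m\gamma+n-2/s, \tag{5.5}\\
\beta&=\rho nX+(9+5ns+\rho m)Y+ns\gamma-m(1+5s\alpha), \tag{5.6}\\
(10-6ns)M&=s(1+\rho)+4s^2(\rho\alpha+3\beta-\gamma), \tag{5.7}\\
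a_2&=17MY-sM\bigl((m^2+n^2s)Y+mnX\bigr)-3s(X+2s\alpha)-s \tag{5.8}\\
&\quad+2s(\rho^2Y^2+\rho\gamma X+s\gamma^2)-16s^2(Y^2+\alpha X+s\alpha^2)-2s^2\beta^2,\\
0&=(6nM-4s\gamma)X+6mMY-4s\rho Y^2 \tag{5.9}\\
&\quad-4s^2\alpha(\gamma+3\beta)-s(\alpha+\gamma+3\beta)+2a_2.
\end{align*}
Indeed, (5.5) and (5.6) are the coefficients of $b_2$ and $b_1$ in the first equation of (5.4). Equation (5.7) says that in the second equation the coefficient of $R$ is $s$ times that of $P$; the second equation is then (5.9). The third is (5.8). The isometry $\iota$ replaces $(b_1,b_2)$ by $(b_2/\omega,\omega b_1)$ and fixes all the variables in (5.5)--(5.9). So these five equations imply $(q,h)\in\mathcal X$.

Put $s=2s'$ and $Y=2Y'$. Let $\Omega_0$ be the completion of $\Q(s',\rho,m,n,X,Y')$ for the $2$-adic Gauss valuation $v$. Equations (5.5)--(5.7) express $\alpha,\beta,M$ as affine functions of $X,Y',\gamma$ with integral coefficients. Equation (5.8) expresses $a_2/2$ as an integral quadratic polynomial. Modulo $2$,
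\[
\begin{gathered}
\alpha\equiv nX+m\gamma+n+1/s',\qquad \beta\equiv\rho nX+m,\qquad M\equiv s'(1+\rho),\\
a_2/2\equiv MY'+s'(mnMX+X+1).
\end{gathered} \tag{5.10}
\]
Half of (5.9) is then an integral equation of degree $2$ in $X,Y',\gamma$, whose reduction is
\[
s'(1+m)\gamma+s'(m+n)+1=0. \tag{5.11}
\]
By Hensel's lemma it has an integral solution $\gamma\in\Omega_0$. Let $P\in\Omega_0$ be the root of $P^2-XP+sY^2$ congruent to $X$. Put $R=Y^2/P$, $b_2=\sqrt{MP}$ and $b_1=Yb_2/P$. We have constructed a point $(q,h)\in\mathcal X$ over $\Omega=\Omega_0(b_2)$.

\begin{lemma}\label{two}
The form $\frac1{12}\Phi(q,h)(x)$ is integral and has generic reduction.
\end{lemma}

The proof is given in \S6. Let $K_1'\subset K_4'\subset K'$ be the subfields of $\wK_1\subset\wK_4\subset\wK$ fixed by the transposition $(23)$.

\begin{lemma}\label{dictionary}
The point $(q,h)$ defines an embedding $\wK\subset\Omega_0(\omega)$ with the following properties.
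\begin{enumerate}
\item $K_1'=\Q(s)$ and $J=16s(1-4s)^2/(1+12s)^3$.
\item $(\rho,m,n)$ is a coordinate system of $K_4'/K_1'$ equivalent to $(J_2,J_3,J_4)$.
\item $(1:X:Y':\gamma)$ are homogeneous coordinates on $Q\otimes K_4'\subset\PP^3$, and \textup{(5.9)} is its equation.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the orthonormal basis
\[
\sqrt{-1}\,E_2,\qquad(\omega E_1+E_3)/\sqrt\omega,\qquad\sqrt{-1}\,(\omega E_1-E_3)/\sqrt\omega.
\]
By (5.3), $t$ is diagonal in this basis, with $\tau=(1,-2\omega,2\omega)$. Evaluating $h$ gives
\begin{gather*}
w_1=\frac{4\sqrt{-1}\,(a_3-sa_1)}{\omega},\quad
z_2=\frac{4(\omega b_1-b_2)}{\sqrt\omega},\quad
y_3=-\frac{4\sqrt{-1}\,(\omega b_1+b_2)}{\sqrt\omega},\\
\eta_1=-\frac12-\frac{\rho}{4\omega},\qquad
\eta_2=-1+\frac4{1-sn+\omega m},\qquad
\eta_3=-\frac4{1-sn-\omega m}.
\end{gather*}
This identifies $\wK_1$ with $\Q(\omega)$ and $\wK_4$ with $\Q(\omega,\rho,m,n)$. So $h$ defines a point of the quadric of \S3. Since $a_3-sa_1=s(b_2^2-sb_1^2)/M$, the values of $\mu_1,\mu_2,\mu_3$ are nonzero $\wK_4$-multiples of $M$, $X+2\omega Y$, $X-2\omega Y$.

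The linear forms on $V$ are the linear forms in $h$ invariant under sign changes, that is, under $\iota$ and $E_2\mapsto-E_2$. The tensor $e$ is proportional to the one with $a_2=1$, $c_1=-1$, $e_0=6$ and all other entries zero. So the values at $h$ of the forms vanishing on $e$ make up the $\wK_4$-span of
\[
1,\qquad k=s\beta,\qquad a_3+sa_1=s(X+2s\alpha),\qquad a_4+s^2a_0=s(\rho X+2s\gamma).
\]
This span contains the $\mu_i$. By (5.5) and (5.6) it equals $\langle1,X,Y,\gamma\rangle$. As $X,Y$ are algebraically independent over $\wK_4$, our point is the generic point of the quadric. This gives the embedding, with image $\Q(\omega,\rho,m,n,X,Y,\gamma)$.

We have $\omega\notin\Omega_0$. The conjugation $\omega\mapsto-\omega$ interchanges the last two basis vectors up to sign, so it induces $(23)$. This proves (1) and (3).

Put $a=1-sn$ and $D=a^2-sm^2$. The $(23)$-invariant part of $\langle1,\eta_1,\eta_2,\eta_3\rangle$ has the basis $1,\rho,a/D,m/D$. Statement (2) follows from the chain
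\[
(n,m),\quad(a,m),\quad(a,m/a),\quad(a/D,m/a),\quad(a/D,m/D). \qedhere
\]
\end{proof}

By Lemmas \ref{generic} and \ref{two}, $v$ restricts to $v_2$ on $K$. The system $(\rho,m,n)$ is good over $K_1'$. By (5.11), the reduction of the equation of $Q\otimes K_4'$ is
\[
X_0\bigl(s'(1+m)X_3+(s'(m+n)+1)X_0\bigr)=0.
\]
It is smooth at $(0:0:0:1)$, so Lemma \ref{quadric} applies. Hence $(J_2,\dots,J_6)$ is equivalent over $K_1'$ to a good system of $K'/K_1'$.

The series $J/16=s+\cdots$ has a compositional inverse with integer coefficients. Since $v(s)>0$, the field $K_1$ is dense in $K_1'$. Also $K'=K\otimes_{K_1}K_1'$. By Lemma \ref{dense}, $(J_2,\dots,J_6)$ is equivalent over $K_1$ to a good system of $K/K_1$. Finally replace $J$ by $J/32\equiv s'$. The resulting system of $K/\Q$ is good for $v_2$. \qed

\sect
In this section we prove Lemma \ref{two}. Write $x,y,z$ for $x_1,x_2,x_3$, and put $f=\Phi(q,h)$. Congruences are modulo $2$.

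All entries of $h$ are integral. We have $c_0\equiv e_0\equiv1$, $a_0\equiv\gamma$, $b_0\equiv nb_2$ and $b_2^2\equiv MX$. All other entries, and $\nu$, are divisible by $2$. The coefficients of $F=f(x)/12$ are $f_{iiii}/12$, $f_{iiij}/3$, $f_{iijj}/2$ and $f_{iijk}$. From (5.1),
\begin{gather*}
f_{1111}=2(b_0b_1-a_0a_2+a_1^2-a_1c_0),\qquad
f_{3333}=2(b_2b_3-a_2a_4+a_3^2-a_3c_2),\\
f_{2222}=2(d_0d_1-c_0c_2+c_1^2-c_1e_0+\nu).
\end{gather*}
So the elements $\phi_i=f_{iiii}/4$ are integral. For $i\ne j$, the entry $f_{iijj}=f_{ij,ij}$ is (5.1) evaluated on row $ij$. Thus $F$ is integral, and reducing the rows of $h$ gives
\[
F\equiv b_2\bigl((b_0x^2+xy+b_2z^2)(xz+y^2)+a_0x^3y+y^3z\bigr)+\phi_1x^4+\phi_2y^4+\phi_3z^4. \tag{6.1}
\]

By (5.2), $\nu/2\equiv MY'+s'X(\rho\gamma+mnM+1)$. Together with (5.10) this gives
\[
\phi_3\equiv s'mb_2^2,\qquad
\phi_2\equiv s'm+s'(n+\gamma)\rho X,\qquad
\phi_1\equiv(n+\gamma)MY'+\psi,
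\]
where $\psi\in\F_2(s',\rho,m,n,X)$. Consider the field generated by the residues of $a_0,b_0,b_2,\phi_1,\phi_2,\phi_3$. It contains $\gamma$, $n$ and $s'm$. By (5.11), $n+\gamma\not\equiv0$ and $s'(n+\gamma)\equiv1+s'm(1+\gamma)$, so it contains $s'$ and $m$. Next, $\phi_2$ gives $\rho X$ and $b_2^2$ gives $(1+\rho)X$, so it contains $X$ and $\rho$. Finally, $\phi_1$ gives $Y'$. The six residues are therefore algebraically independent.

Put $c=xz+y^2$. It follows that the form (6.1), its scalar multiples, and their transforms by $\operatorname{diag}(\lambda,1,\lambda^{-1})$ are dense over $\overline\F_2$ in the linear space
\[
T=\langle x^2c,\ xyc,\ z^2c,\ x^3y,\ y^3z,\ x^4,\ y^4,\ z^4\rangle.
\]
It remains to show that $GL_3\cdot T$ is dense in the space of quartics. Take $H=z^2c+x^3y+y^3z\in T$. Then
\[
H_x=z^3+x^2y,\qquad H_y=x^3+y^2z,\qquad H_z=xz^2+y^3.
\]
The image of the differential of the action map at $(1,H)$ contains $T$ and the products of these derivatives with linear forms. Starting from the five monomials in $T$, we obtain the other ten one after another:
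\[
\begin{array}{cccccccccc}
xH_x&z^2c&zH_y&x^2c&yH_x&zH_x&xyc&xH_z&xH_y&yH_z\\ \hline
xz^3&y^2z^2&x^3z&x^2y^2&yz^3&x^2yz&xy^3&x^2z^2&xy^2z&xyz^2
\end{array}
\]
The differential is surjective, so the reduction of $F$ is generic. This proves Lemma \ref{two} and completes the proof of Theorems \ref{local} and \ref{main}. \qed

\end{document}
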